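# Domain truncation can hide an instability: spectral inclusion for non-selfadjoint elliptic problems in two or more dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the eigenvalues obtained by restricting a non-selfadjoint elliptic operator to large bounded domains. For every $d\ge2$ we construct a Schrödinger operator on $\mathbb R^d$ with a bounded complex potential and a single unstable spectral point, which is a simple isolated eigenvalue. Its Dirichlet truncations to an exhausting sequence of cubes are all stable, with a uniform margin. Thus spectral inclusion can fail even for the leftmost eigenvalue. We also prove a test, valid in every dimension, which compares two problems differing by a compactly supported potential. It shows that an isolated unstable eigenvalue of just one of them cannot be concealed by both truncations.

**AMS subject classifications:** 35P05, 35J10, 47A10, 65N25

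## 1 Introduction

Eigenvalue problems on unbounded domains are usually solved by cutting the domain off. One hopes that every point of the spectrum will be approximated (*spectral inclusion*) and that nothing else will be (*spectral exactness*). For selfadjoint Sturm–Liouville problems the theory is due to Bailey, Everitt, Weidmann and Zettl [1]. Brown and Marletta [5] asked how much of it survives without selfadjointness. They obtained inclusion where the Titchmarsh–Weyl functions converge, and they detected spurious eigenvalues by solving a second problem with a different condition at the regular endpoint. They treated exterior problems for partial differential equations in [6].

Inclusion has since been proved under various structural hypotheses. Bögli, Siegl and Tretter [4] dealt with large classes of complex potentials for which the spectrum is discrete. Bögli, Marletta and Tretter [3] proved inclusion for isolated eigenvalues outside the essential numerical range. Marletta and Naboko [12] proved it for dissipative perturbations of selfadjoint operators in one dimension, and Colbrook and Marletta [7] recently did so for dissipative barriers in any dimension. These results leave open the fate of an isolated eigenvalue inside the essential numerical range.

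The question matters most in stability theory. It is known that truncation can create instabilities, and that it can suppress convective instabilities belonging to the essential spectrum [15]. But suppose that the essential spectrum is stable and that there is an isolated unstable eigenvalue, with an exponentially localized eigenfunction. Must a sufficiently large truncated problem be unstable? If not, can the omission be detected?

We show that in dimension two or more the first answer is no, even for $-\Delta+V$ with $V$ bounded (Theorem 4.1). We know of no earlier example of this kind. The second answer is yes, by a version of the test in [5] which assumes no convergence of Weyl functions (Theorem 3.1).

The test propagates smallness through a region containing few eigenvalues. Similar reasoning is used by Gonchar [11] for Padé approximants and by Barvinok [2] for partition functions. The counterexample combines three known tools: semiclassical pseudomodes [8], the removal of an eigenvalue by commutation [9], and an identity for squared solutions from inverse spectral theory [14].

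## 2 A review of the setting and of some standard results

Let
$$M=-\nabla\cdot P\nabla+B\cdot\nabla+V$$
be defined by its form on $H^1(\mathbb R^d)$. The coefficients are bounded, measurable and complex, and $\Re P\ge c>0$. Let $\Omega_n$ be bounded open sets containing the balls $|x|<R_n$, where $R_n\to\infty$ and $\log|\Omega_n|=o(R_n)$. Restricting the form to $H_0^1(\Omega_n)$ defines the truncation $M_n$.

With the equation $\partial_tu=-Mu$ in mind, we call an operator *stable* if its spectrum lies in $\Re z\ge0$. We write $\#(T,S)$ for the total algebraic multiplicity of the eigenvalues of $T$ in $S$. We also put $[f,g]=fg'-f'g$ and $\langle f,g\rangle=\int fg$, without conjugation.

Standard facts about the Schatten classes $S_p$ can be found in [16]. We shall also need the following three results.

**Lemma 2.1** (Liouville–Green approximation [13, Ch. 6, Theorem 11.1]). *Let $k(y)^2$ be a monic quadratic with no zeros on $[y_0,\infty)$, where $k$ is continuous and $\Re k\ge0$. For large $N$, the solution of $\psi''=k(t/N)^2\psi$ which is square integrable at $+\infty$ has no zeros in $t\ge Ny_0$, and there*
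$$\psi'/\psi=-k(t/N)+O\big((1+|t/N|)/N\big).$$
*The estimate is uniform on compact families of such quadratics. The same holds on $(-\infty,y_0]$, for the solution square integrable at $-\infty$, if $\Re k\le0$ there.*

**Lemma 2.2** (Commutation [9]). *Let $u$ be a zero-free solution of $-u''+Vu=\zeta_0u$ and put $\varrho=u'/u$. If $-\psi''+V\psi=\zeta\psi$, then $\tilde\psi=\psi'-\varrho\psi$ solves the same equation with $V$ replaced by $V-2\varrho'$, and*
$$\tilde\psi'=(\zeta_0-\zeta)\psi-\varrho\tilde\psi. \tag{2.1}$$

**Lemma 2.3** (Operator Rouché theorem [10]). *Let $\mathcal M_0,\mathcal M$ be holomorphic families of the form identity plus compact on a closed disc, with $\|\mathcal M_0^{-1}(\mathcal M-\mathcal M_0)\|<1$ on its boundary. Suppose that the only singularity of $\mathcal M_0^{-1}$ in the disc is one simple pole with residue of rank one. Then the same is true of $\mathcal M^{-1}$.*

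## 3 A test for spectral inclusion and spectral exactness

Let $L=M+W$, where $W$ is a bounded potential of compact support, and let $L_n$ be its truncations. The potential $W$ takes the place of the change of boundary condition in [5].

Let $\mathcal U\subset\mathbb C$ be a connected open set which contains all sufficiently negative real numbers. Assume that the spectrum of $M$ in $\mathcal U$ consists of isolated eigenvalues of finite algebraic multiplicity. By the analytic Fredholm theorem the same then holds for $L$.

**Theorem 3.1** (Test by two problems). *Let $\mu\in\mathcal U$ and let $r>0$ be sufficiently small. There is $c>0$ such that, for each large $n$, at least one of the following holds:*

**(a)** $\#(M_n,\mathcal U)+\#(L_n,\mathcal U)>cR_n$;

**(b)** *for some disc $D_n$ with centre $\mu$ and radius in $[r/2,r]$,*
$$\#(M_n,D_n)-\#(L_n,D_n)=\#(M,\{\mu\})-\#(L,\{\mu\}).$$

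Whether (a) occurs depends only on the computed eigenvalues. If their number in $\mathcal U$ is $o(R_n)$, then (b) gives two conclusions. An eigenvalue of $M$ which is not shared by $L$ is a limit of eigenvalues of $M_n$. A spurious limit of eigenvalues of $M_n$ is also a limit of eigenvalues of $L_n$.

**Proof.** Put $p=d+1$, $k=2p$, $G=(M-z)^{-1}$ and $\tilde G=(L-z)^{-1}$. Denote the truncated resolvents, extended by zero, by $G_n,\tilde G_n$. We have
$$G^k-\tilde G^k=\sum_{j=1}^kG^jW\tilde G^{k+1-j}. \tag{3.1}$$

Let $\chi$ be the indicator function of the support of $W$, and let $\rho=\exp(-s\sqrt{1+|x|^2})$. For small $s$, locally uniformly in the resolvent set, the operators $\rho^iG\rho^{-i}$ with $0\le i\le k$ are bounded from $L^2$ to $H^1$. This is the usual Combes–Thomas estimate. Multiplication by $\rho$, as a map from $H^1$ to $L^2$, belongs to $S_p$. Hence
$$\chi G^j=\chi\rho^{-j}(\rho^jG\rho^{1-j})\cdots(\rho G)\in S_{p/j}.$$
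The same applies to $\tilde G$ and to the adjoints, so (3.1) belongs to $S_{1/2}$.

Its trace $\tau(z)$ is therefore holomorphic in $\mathcal U$ away from the eigenvalues. Splitting off the Riesz projections shows that the principal part of $\tau$ at a point $\lambda$ is
$$\big(\#(M,\{\lambda\})-\#(L,\{\lambda\})\big)(\lambda-z)^{-k}.$$

Choose a small disc $D_0\subset\mathcal U$ far to the left, near which the forms are coercive. There the preceding bounds hold uniformly for the truncations. Moreover $G\chi f$ decays exponentially in $H^1$, and $G_n\chi f$ is its Galerkin approximation in $H_0^1(\Omega_n)$. Thus $\|(G_n-G)\chi\|\le Ce^{-c_1R_n}$ for some $c_1>0$.

The same estimate holds for $\tilde G$ and for the adjoints, and by Cauchy's inequalities it holds for powers. Let $\tau_n=\operatorname{tr}(G_n^k-\tilde G_n^k)$. Using (3.1) and $\|X\|_1\le\|X\|^{1/2}\|X\|_{1/2}^{1/2}$, we obtain
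$$|\tau_n-\tau|\le Ce^{-c_1R_n/2}\quad\text{on }D_0. \tag{3.2}$$

By Lidskii's theorem,
$$\tau_n(z)=\sum_j(\lambda_j-z)^{-k}-\sum_j(\mu_j-z)^{-k},$$
where $\lambda_j,\mu_j$ are the eigenvalues of $M_n,L_n$. The $j$th Dirichlet eigenvalue of the Laplacian on $\Omega_n$ is at least $c_d(j/|\Omega_n|)^{2/d}$. Weyl's inequality therefore bounds both sums absolutely by $C|\Omega_n|$ at the centre of $D_0$.

Take connected open sets $\mathcal U'\Subset\mathcal U''\Subset\mathcal U$, with $\mathcal U'$ containing $\overline{D_0}$ and the disc $|z-\mu|\le r$. Let $\pi_n$ be the monic polynomial whose zeros are the eigenvalues of $M_n,L_n,M,L$ in $\mathcal U''$, and let $K_n$ be its degree. Then $\pi_n^k(\tau_n-\tau)$ is holomorphic in $\mathcal U'$ and is bounded there by $C^{K_n+1}|\Omega_n|$. By (3.2) and the two-constants theorem,
$$|\pi_n^k(\tau_n-\tau)|\le C^{K_n+1}|\Omega_n|e^{-c_2R_n}\qquad(|z-\mu|\le r)$$
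for some $c_2>0$.

Chebyshev's inequality for monic polynomials, applied to the distances of the zeros from $\mu$, gives a circle $\partial D_n$ of radius in $[r/2,r]$ on which $|\pi_n|\ge(r/8)^{K_n}$. If (a) fails with $c$ small enough, then $\tau_n-\tau$ is exponentially small on this circle. Now
$$\frac1{2\pi i}\oint_{\partial D_n}z^{k-1}(\tau_n-\tau)\,dz$$
is an integer, namely the difference between the two sides of (b). It must vanish. $\square$

For stability, no hypothesis on the number of computed eigenvalues is needed.

**Corollary 3.2** (Test for stability). *Suppose that the spectrum of $M$ in $\Re z<0$ is discrete and contains a point which is not an eigenvalue of $L$. Then, for every large $n$, at least one of $M_n,L_n$ is unstable. If $M_n$ is stable, then $L_n$ has more than $cR_n$ unstable eigenvalues.*

**Proof.** Apply Theorem 3.1 with $\mathcal U=\{\Re z<0\}$. If $M_n$ is stable, the left side of (b) is at most zero and the right side is positive. Hence (a) holds. $\square$

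## 4 An instability which the truncated problems miss

We now show that the second problem cannot be dispensed with.

**Theorem 4.1** (Failure of spectral inclusion). *Let $d\ge2$. There are an open cube $Q\ni0$, a potential $V\in L^\infty(\mathbb R^d;\mathbb C)$, a number $\beta_1>0$ and radii $R_n\to\infty$ for which $M=-\Delta+V$ has the following properties.*

**(a)** *The spectrum of $M$ in $\Re z\le\beta_1$ consists of one algebraically simple eigenvalue $\lambda$, and $\Re\lambda\le-\beta_1$.*

**(b)** *For every $n$, the Dirichlet truncation of $M$ to $R_nQ$ has no eigenvalue in $\Re z\le\beta_1$.*

*The $R_n$ may be selected from any prescribed sequence tending to infinity.*

The eigenvalue comes from a well at the origin. Along one side of each square we place a wall, which is stable when intact but carries an unstable edge mode when the boundary cuts it. The coupling of this mode to the well is exponentially weak. A small potential varying along the wall amplifies the coupling and pushes the edge eigenvalues to the right. We tune it so that the characteristic function of the edge problem, coupled to the well, has a pole cancelling the zero produced by the well.

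### 4.1 An amplifier in one dimension

Put
$$w=1+2i,\qquad k_0=\tfrac12w,\qquad\zeta_0=-k_0^2=\tfrac34-i,\qquad\gamma=\tfrac32-\tfrac98\log3>0.$$
Write $B_j=\{|\zeta-\zeta_0|\le jr\}$. All constants in this subsection and the next are absolute.

**Lemma 4.2.** *There are $r,\beta_0,\theta_0,Y_0>0$ and $\gamma_1\in(0,\gamma)$ with the following property. For $Y\in[Y_0,2Y_0]$ and large $N$, there is a potential $v_N$ on $(-YN,YN)$ such that*
$$|v_N(t)|\le C(1+|t|)/N$$
*and (i)–(iii) below hold. Here $A_N=-d^2/dt^2+v_N$ has Dirichlet conditions, and $\phi_\pm(t,\zeta)$ are the solutions of $-\phi''+v_N\phi=\zeta\phi$ which vanish at $\pm YN$.*

**(i)** *If $\Re\zeta\le\Re\zeta_0+\beta_0$ and $\zeta\notin B_1$, then $A_N-\zeta$ is invertible. For $1\le X\le N$, the compression of its inverse to $L^2(-X,X)$ has norm at most $Ce^{\gamma_1N+CX}$.*

**(ii)** *For $\zeta\in B_2$ one may normalize $\phi_\pm(0)=1$. Then $\phi_\pm'(0)\to-\sqrt{-\zeta}$ uniformly as $N\to\infty$, and*
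$$|\phi_+|+|\phi_+'|\le Ce^{-t/3}\qquad(0\le t\le\theta_0N).$$

**(iii)** *On $B_2$,*
$$[\phi_+,\phi_-]=D(\zeta)\frac{\omega(\zeta)-\omega_0}{\zeta-\zeta_0}-\omega_0+O(e^{-2\gamma N}),\qquad\omega_0=\omega(\zeta_0). \tag{4.1}$$
*The functions $D,\omega$ are holomorphic, with $|D|\asymp1$, $|\omega_0|\asymp e^{-\gamma N}$ and $|\omega|\le Ce^{-0.99\gamma N}$. For fixed $\beta\in(0,\beta_0]$ and large $N$,*
$$|\omega(\zeta)|\ge e^{-(\gamma+\beta)N}\quad\text{if }\Re\zeta\le\Re\zeta_0+\beta. \tag{4.2}$$

**Proof.** *Step 1: the shifted oscillator.* Write $y=t/N$ and consider
$$-\psi''+(y^2+2wy)\psi=\zeta\psi$$
on the whole line. Let $\psi_\pm$ be the solutions square integrable at $\pm\infty$. Mehler's formula, continued analytically in the centre of the oscillator, gives the Green's function for $\Re\zeta<3$:
$$G(t,t';\zeta)=\int_0^\infty\sqrt{\frac N{2\pi\sinh2s}}\;e^{N\varphi(s)-E(s)}\,ds,$$
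where
$$\varphi(s)=(\zeta+w^2)s-w^2\tanh s,$$
$$E(s)=\Big(w(t+t')+\frac{(t+t')^2}{4N}\Big)\tanh s+\frac{(t-t')^2}{4N}\coth s.$$

For real $s$ we have $\Re\varphi=(\Re\zeta-3)s+3\tanh s$. When $\Re\zeta=\Re\zeta_0$, this has its unique maximum $\gamma$ at $s_0=\frac12\log3<1$. Also
$$\varphi'(s_0)=\zeta-\zeta_0,\qquad\varphi''(s_0)=\tfrac34w^2.$$

Define $\omega=1/G(0,0;\zeta)$. For small $r$, the saddle point method shows that $G(0,0;\zeta)\ne0$ on $B_3$, that $|\omega_0|\asymp e^{-\gamma N}$, and that $|\omega|\le Ce^{-0.99\gamma N}$ on $B_3$. Estimating the integrand by its modulus gives (4.2) when $\beta_0$ is small.

Choose $C_1$ so that every $\zeta$ with $\Re\zeta\le2$ and $|\zeta|>C_1$ has distance at least $2$ from the convex hull of the parabola $\{y^2+2wy:y\in\mathbb R\}$. Put
$$\mathcal R=\{\Re\zeta\le2,\ |\zeta|\le C_1\}.$$

If $\Re\zeta\le\Re\zeta_0$ and $\zeta\ne\zeta_0$, there is a contour on which $\sup\Re\varphi<\gamma$. When $\Re\zeta<\Re\zeta_0$ the real axis will do. Otherwise $\varphi'(s_0)$ is nonzero and imaginary, and we push the contour slightly off the axis near $s_0$.

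By compactness there are $\gamma_1\in(0,\gamma)$ and $\beta_0>0$ such that $|G|\le Ce^{\gamma_1N}$ for $|t|,|t'|\le1$ and $\zeta$ in
$$\mathcal R'=\{\zeta\in\mathcal R\setminus B_1:\Re\zeta\le\Re\zeta_0+\beta_0\}.$$
Let $\angle(f,g)$ denote the sine of the angle between the Cauchy data of $f$ and $g$ at $0$. Since $G=\psi_-(t)\psi_+(t')/[\psi_+,\psi_-]$ for $t\le t'$, it follows that
$$\angle(\psi_+,\psi_-)\ge ce^{-\gamma_1N}\quad\text{on }\mathcal R'. \tag{4.3}$$

*Step 2: commutation.* For $\zeta\in B_3$, Lemma 2.1 applies to $\psi_+$ on $t\ge0$, because $\Im(y^2+2wy-\zeta)>0$ there. Normalize $\psi_\pm(0)=1$ and put $m_\pm=\psi_\pm'(0)$. Then $m_--m_+=\omega$ and $m_\pm\to-\sqrt{-\zeta}$.

Now take $\zeta=\zeta_0$. The quadratic $k^2=y^2+2wy-\zeta_0$ has imaginary part $4y+1$, and its value at $y=-\frac14$ is $-\frac{19}{16}$. The continuous root with $k(0)=k_0$ therefore has real part of the same sign as $y+\frac14$. Lemma 2.1 applies to $\psi_+$ for $y\ge-\frac14$ and to $\psi_-$ for $y\le-\frac14$.

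On $-\frac14\le y\le0$ we have $|\psi_+|\ge c$ and
$$\psi_-=\psi_+\Big(1+\omega_0\int_0^t\psi_+^{-2}\Big),$$
so the same asymptotic formula holds for $\psi_-$ there. Define $\varrho=\psi_\pm'/\psi_\pm$, at $\zeta_0$, on $\pm t>0$. On both half-lines,
$$\varrho=-k+O((1+|y|)/N),\qquad\varrho'=k^2-\varrho^2=O((1+y^2)/N).$$
We set
$$v_N=y^2+2wy-2\varrho'\qquad(t\ne0).$$

For $\zeta\ne\zeta_0$, Lemma 2.2 gives the solutions $\tilde\psi_\pm=\psi_\pm'-\varrho\psi_\pm$ of the new equation on the two half-lines. They are square integrable at $\pm\infty$.

The matrices taking the Cauchy data of $\psi_\pm$ to those of $\tilde\psi_\pm$ are bounded on $\mathcal R$. They have determinant $\zeta-\zeta_0$, and they differ from each other by $O(e^{-\gamma N})$. Hence (4.3) also holds for $\tilde\psi_\pm$.

On $B_2$ put
$$d_\pm=\frac{m_\pm(\zeta)-m_\pm(\zeta_0)}{\zeta-\zeta_0}\longrightarrow\frac1{k_0+\sqrt{-\zeta}}.$$
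Divide $\tilde\psi_\pm$ by $(\zeta-\zeta_0)d_\pm$, so that $\tilde\psi_\pm(0)=1$. These solutions are holomorphic on $B_2$, and (2.1) gives
$$\tilde\psi_\pm'(0)=-m_\pm(\zeta_0)-1/d_\pm.$$
Subtracting the two derivatives gives (4.1) for $\tilde\psi_\pm$, with no error term and with $D=1/(d_+d_-)$.

Statement (ii) also holds for $\tilde\psi_\pm$. Indeed $\Re k_0=\frac12$, so Lemma 2.1 gives the required decay of $\psi_+$ when $r,\theta_0$ are small. The factor $(\psi_+'/\psi_+-\varrho)/(\zeta-\zeta_0)$ is bounded by the maximum principle.

*Step 3: truncation.* For $t\ge10N$ and $\zeta\in\mathcal R$ we have $\Re(v_N-\zeta)\ge1$. If $f$ is $\phi_+$ or $\tilde\psi_+$, then
$$\mathcal E(t)=-\Re(f'\bar f)\ge\int_t^{YN}(|f|^2+|f'|^2),\qquad\mathcal E'\le-2\mathcal E.$$
Give both solutions unit Cauchy data at $10N$ and integrate their Wronskian over $[YN-1,YN]$. This shows that the Wronskian is $O(e^{-2(Y-10)N})$.

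Passing from $10N$ to $0$ costs at most $e^{CN}$, with $C$ independent of $Y$. The left half-line is treated in the same way. For large $Y_0$ we conclude that
$$\angle(\phi_\pm,\tilde\psi_\pm)\le e^{-3\gamma N}\quad\text{on }\mathcal R.$$

This proves (ii), after decreasing $\theta_0$ if necessary, and (iii). It also proves (4.3) for $\phi_\pm$. Solutions grow at most like $e^{C|t|}$ for $|t|\le N$, so the formula for the Green's function gives (i) on $\mathcal R'$. Outside $\mathcal R$, the numerical range bounds the resolvent norm by $1$. $\square$

### 4.2 Small corrections to the amplifier

The first variation of the Wronskian under a potential $q$ supported in $t\ge0$ is $\int q\phi_+^2$. This function of $\zeta$ can be prescribed with exponential accuracy.

**Lemma 4.3.** *For each small $\theta>0$ there is $\eta>0$ with the following property. Let $N$ be large, let $X=\theta N$, and let $g$ be holomorphic on $B_2$ with $|g|\le1$. There is $q$ supported in $[0,X]$ such that*
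$$\|q\|_\infty\le Ce^X,\qquad\Big|\int q\phi_+^2\,dt-g\Big|\le Ce^{-\eta N}\quad\text{on }B_1.$$

**Proof.** For $|\zeta'-1|\le\frac1{10}$, let $u$ solve the equation at energy $\zeta'$, with $u(0)=0$ and $u'(0)=1$. For small $\theta$ we have $|v_N|\le\frac1{10}$ on $[0,X]$, and Gronwall's inequality gives $|u|,|u'|\le e^{t/10}$.

Since $[\phi_+,u]'=(\zeta-\zeta')\phi_+u$,
$$\int_0^X2(u^2)'\phi_+^2\,dt=\left(\frac{[\phi_+,u]^2}{\zeta-\zeta'}+\phi_+^2u^2\right)\Bigg|_0^X=\frac1{\zeta'-\zeta}+O(e^{-X/3}).$$
Take the $j$th Taylor coefficient in $\zeta'$ at $1$. This gives a potential of size $O(10^je^{X/5})$ whose integral against $\phi_+^2$ is
$$(\zeta-1)^{-j-1}+O(10^je^{-X/3}).$$

The map $\xi=1/(\zeta-1)$ takes $B_2$ to a disc. Taylor expansion of $g/\xi$ in that disc gives polynomials in $\xi$ of degree $J$, with coefficients $O(C^J)$, which approximate $g/\xi$ on the image of $B_1$ with error $O(e^{-cJ})$. Take $J=\lfloor c'X\rfloor$ with $c'$ small, and form the corresponding combination of potentials. $\square$

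We now fix $\theta$ so small that the factors $e^{CX}$ occurring below are bounded by both $e^{\gamma N/4}$ and $e^{(\gamma-\gamma_1)N/4}$. We then fix $\eta\le\gamma/100$ as in Lemma 4.3, and $\beta$ with $0<\beta<\min(\beta_0,\eta)$.

### 4.3 The wall and the well

Let $\Pi=\{\Re z\le-\frac14\}$.

**Lemma 4.4.** *There is a bounded, compactly supported $b$ such that $-d^2/dx^2+b$ has no spectrum in $\Pi$ on the whole line. On $(-\infty,0)$, with a Dirichlet condition, its only spectral point in $\Pi$ is the algebraically simple eigenvalue $-1$.*

**Proof.** Put $\varsigma=1+i$ and choose $c$ with $e^{2c}=1-2i$. Then $\varsigma\tanh c=1$. The function $\cosh(\varsigma x+c)$ has no real zeros, since the only real $x$ with $|e^{2\varsigma x+2c}|=1$ gives the argument $-\frac12\log5-\arctan2\in(-\pi,0)$.

For $b=-2\varsigma^2\operatorname{sech}^2(\varsigma x+c)$, the solution at energy $-\kappa^2$ which decays at $-\infty$ is
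$$e^{\kappa x}\big(\kappa-\varsigma\tanh(\varsigma x+c)\big),\qquad\Re\kappa>0.$$
The spectrum on the line is therefore $[0,\infty)\cup\{-2i\}$. The value of this solution at $0$ is $\kappa-1$, which gives the assertion for the half-line.

To obtain compact support, discard the far right tail of $b$. In the eigenfunction $e_0$ for $\kappa=1$, replace $\tanh$ smoothly by $-1$ far to the left, and redefine $b=e_0''/e_0-1$ there. The change in $b$ is arbitrarily small in $L^\infty$, and the eigenvalue $-1$ is preserved. $\square$

Normalize $e_0$ so that $\int_{-\infty}^0e_0^2=1$, which is possible because the eigenvalue is simple. Fix a real, bounded, compactly supported $W_0$ on $\mathbb R^2$ such that $-\Delta+W_0$ has exactly one negative eigenvalue, simple and equal to $-1$. A rescaled shallow well has this property.

Call an operator *of type 0* if its resolvent is bounded by $C/(1+|z|)$ on $\Pi$. Call it *of type 1* if its spectrum in $\Pi$ is one simple eigenvalue in $|z+1|<\frac18$, its Riesz projection is bounded by $C$, and its reduced resolvent obeys the bound for type 0.

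**Lemma 4.5.** *There are $D_*,C>0$ and $0<\delta<\frac1{16}$ with the following property. Suppose that $R_1\ge D_*$, $R_{j+1}\ge R_j+D_*$ and $\|U\|_\infty\le\delta$. Put $b_n(x)=\sum_{j\le n}b(x-R_j)$ for $0\le n\le\infty$. With Dirichlet conditions on all boundaries:*

**(a)** *$-d^2/dx^2+b_n$ on $\mathbb R$, and $-\Delta+b_n(x_1)+U$ on any strip $\mathbb R\times J$, are of type 0;*

**(b)** *$-\Delta+b_n(x_1)+W_0+U$ on $\mathbb R\times J$ is of type 1 if $J\supset(-D_*,D_*)$;*

**(c)** *$-d^2/dx^2+b_n+U$ on $(-R',R_n)$ is of type 1 if $R'\ge D_*$ and $1\le n<\infty$.*

*The case $J=\mathbb R$ is allowed.*

**Proof.** First let $U=0$. In one dimension, take a partition $\sum\chi_j^2=1$ with bounded overlap, whose first two derivatives are $O(1/D_*)$. Arrange that on each support the operator agrees with a free operator or with one of those in Lemma 4.4.

If $G_j$ are the corresponding resolvents, $\sum\chi_jG_j\chi_j$ is a left and right inverse up to an error $O(1/D_*)$. In (c) this holds outside $|z+1|<\frac18$. Integration around that circle shows that the Riesz projection is close to a projection of rank one, and so has rank one. The maximum principle bounds the reduced resolvent inside the circle. For large $|z|$, use the numerical range.

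For the strip in (a), diagonalize $-\partial_2^2$. For (b), repeat the partition argument with this strip operator and $-\Delta+W_0$ as the two models. A Neumann series accommodates $U$. $\square$

These operators are complex symmetric, so their rank-one projections are $\Phi\langle\Phi,\cdot\rangle$ with $\langle\Phi,\Phi\rangle=1$. We shall use one further observation. If the potentials in (b) converge locally uniformly and $J$ exhausts $\mathbb R$, then the eigenvalues converge, and so do the eigenfunctions up to sign. To see this, use a cut-off of the limiting eigenfunction as an approximate eigenfunction, together with the uniform bound on the reduced resolvent.

### 4.4 Proof of Theorem 4.1

We begin with $d=2$. Let $\varepsilon_0>0$ be a small absolute constant, and put
$$a=\frac{2Y_0}{\gamma\varepsilon_0},\qquad Q=(1-2a,1)\times(-a,a),\qquad\beta_1=\frac{\beta\varepsilon_0^2}4.$$
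Choose $R_0$ so that $R_0Q$ contains the support of $W_0$. We construct inductively $R_n$ and potentials $U_n$, supported in $R_nQ\setminus R_{n-1}Q$, with $\|U_n\|_\infty\le\delta$. The operator
$$H^{(n)}=-\Delta+b_n(x_1)+W_0+U_1+\dots+U_n$$
on $\mathbb R^2$ is then of type 1. We require that:

- its eigenvalue $\lambda_n$ satisfies $|\lambda_n+1|<\beta_1$;
- for $n\ge1$, its truncation to $R_nQ$ has no eigenvalue in $\Re z\le-1+3\beta_1$.

At the start $\lambda_0=-1$. Suppose that $n-1$ stages are complete, and put $K=R_{n-1}Q$. We show that every sufficiently large $R$ can serve as $R_n$. From now on, multiplicative constants may depend on the earlier stages, but not on $R$. The exponents and the margin $\beta$ remain absolute.

**Step 1: a nonzero coupling.** Let $\Phi$ be the normalized eigenfunction of $H^{(n-1)}$, and put $W_*=W_0+\sum_{j<n}U_j$. Let $E_*(x_1;z)$ solve $-E''+b_{n-1}E=zE$ and equal $e^{\sqrt{-z}\,x_1}$ far to the left. Define
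$$\mathcal A(k)=\int W_*\Phi\,E_*(x_1;\lambda_{n-1}+k^2)\,e^{-kx_2}\,dx.$$
This is holomorphic on a connected set containing the imaginary axis and the disc $|k|<\frac12$.

Take the Fourier transform of the equation for $\Phi$ in $x_2$, and use Lemma 4.5(a). For $x_1>R_{n-1}$, the transform $\hat\Phi(x_1,\xi)$ equals $\mathcal A(i\xi)$ times a decaying solution. If $\mathcal A$ vanished identically, $\Phi$ would vanish on a half-plane, contrary to unique continuation. We may therefore fix $\varepsilon\in[\varepsilon_0,2\varepsilon_0]$ with $\mathcal A(\varepsilon k_0)\ne0$.

**Step 2: choice of the parameters.** Put
$$N=2R/\gamma,\qquad J=(-aR,aR),\qquad t=\varepsilon x_2.$$
The interval $J$ becomes $|t|<YN$ with $Y\in[Y_0,2Y_0]$. Let $v^0(x_2)=\varepsilon^2v_N(t)$, and define
$$T=-\Delta+b_{n-1}(x_1)+v^0(x_2)\quad\text{on }\mathbb R\times J,\qquad W^0=W_*-v^01_K.$$
Since $\|v^0\|_\infty=O(\varepsilon_0^2)$, the operator $T$ is of type 0 and $T+W^0$ is of type 1. The eigenvalue $\lambda'$ and eigenfunction $\Phi'$ of the latter tend to $\lambda_{n-1}$ and $\Phi$, because $v^0\to0$ locally uniformly.

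Set
$$\nu=\lambda'-\varepsilon^2\zeta_0,\qquad z=\nu+\varepsilon^2\zeta.$$
On $L^2(K)$ define $\mathcal M_0(\zeta)=1+1_K(T-z)^{-1}W^0$. Then
$$\mathcal M_0^{-1}=1-1_K(T+W^0-z)^{-1}W^0=\frac{\Phi'\langle W^0\Phi',\cdot\rangle}{\varepsilon^2(\zeta-\zeta_0)}+O(1) \tag{4.4}$$
for $\Re\zeta\le2$.

Let $E$ solve $-E''+b_{n-1}E=\nu E$ and vanish at $x_-=(1-2a)R$. With $\kappa=\sqrt{-\nu}$, normalize it to equal $e^{\kappa x_1}-e^{\kappa(2x_--x_1)}$ for $x_1<0$. On $B_2$ put
$$\tau(\zeta)=\varepsilon^{-1}\big\langle W^0E\phi_+,\mathcal M_0^{-1}E\phi_-\big\rangle .$$
By (4.4) and Lemma 4.2(ii), its only singularity is a simple pole at $\zeta_0$. The residue tends to $\varepsilon^{-3}\mathcal A(\varepsilon k_0)^2\ne0$.

Choose $\alpha\in\mathbb C$ by the condition
$$\alpha^2\operatorname{res}_{\zeta_0}\tau=\omega_0D(\zeta_0). \tag{4.5}$$
Thus $|\alpha|\asymp e^{-\gamma N/2}=e^{-R}$. The function
$$g=\frac{\alpha^2\tau}{\omega_0}-1-\frac{D}{\zeta-\zeta_0}$$
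is now holomorphic and uniformly bounded on $B_2$. Lemma 4.3 supplies $q$, supported in $[0,X]$, with
$$\|q\|_\infty=O(e^{-\gamma N+X}),\qquad\int q\phi_+^2\,dt=-\omega_0g+O(e^{-(\gamma+\eta)N})\quad\text{on }B_1. \tag{4.6}$$
Put $v(x_2)=\varepsilon^2(v_N+q)(t)$.

**Step 3: the edge mode.** We construct a small potential $p(x_1)$, vanishing for $x_1\le R/2$, such that
$$A_1=-d^2/dx_1^2+b_n+p\quad\text{on }(x_-,R),\qquad R_n=R,$$
has eigenvalue $\nu$, with an eigenfunction $e$ equal to $\alpha E$ for $x_1\le R/2$.

For $x_1\ge3R/4$, take $e=e_0(x_1-R)$ and $p=\nu+1$. To the right of the earlier walls,
$$E=c_+e^{\kappa x_1}+c_-e^{-\kappa x_1}.$$
The coefficients converge as $R\to\infty$, and the limit of $c_+$ is nonzero by Lemma 4.5(a).

On $[R/2,3R/4]$, suitable logarithms of $\alpha E$ and $e_0(x_1-R)$ therefore differ by $O(1)+(\kappa-1)x_1$. Interpolate between these logarithms with a smooth cut-off on the scale $R$. This defines a zero-free $e$ on that interval, where we put $p=\nu+e''/e$.

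We obtain
$$\|p\|_\infty\le C|\nu+1|+o(1)\le C'\varepsilon_0^2$$
with absolute constants, and
$$\int e^2=1+O(e^{-R/4}).$$

Define $U_n=(p+v)1_{RQ\setminus K}$. We now fix $\varepsilon_0$ so small that $p$, $v$ and $U_n$ are all bounded by $\delta$. This choice does not depend on $n$. Since $H^{(n)}-H^{(n-1)}\to0$ locally uniformly as $R\to\infty$, we have $\lambda_n\to\lambda_{n-1}$. The first requirement thus holds for large $R$.

**Step 4: reduction to the edge.** The truncation of $H^{(n)}$ to $RQ$ is exactly
$$A_1\otimes1+1\otimes A_2+W,\qquad A_2=-\partial_2^2+v,\qquad W=W_*-v1_K.$$
By Lemma 4.5(c), $A_1$ is of type 1. Let $G_1^\perp$ be its reduced resolvent. Let $G^\perp(z)$ be the resolvent of $A_1\otimes1+1\otimes A_2$ on the complement of the edge mode, extended by zero on that mode. For $\Re z\le-\frac12$,
$$G^\perp(z)=\frac1{2\pi}\int_{\mathbb R}G_1^\perp(z-\xi)\otimes(A_2-\xi)^{-1}\,ds,\qquad\xi=-\tfrac18+is.$$
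We claim that, uniformly in this half-plane,
$$\big\|1_K\big(G^\perp(z)-(T-z)^{-1}\big)1_K\big\|=O(e^{-R/20})=O(e^{-\gamma N/40}). \tag{4.7}$$

Indeed, $A_1$ agrees with $-d^2/dx_1^2+b_{n-1}$ on $|x_1|\le R/2$. For $z\in\Pi$, the resolvent of the latter operator, applied to data in a fixed interval, decays at least like $e^{-|x_1|/2}$. Use the resolvent identity with a cut-off varying in $R/4\le|x_1|\le R/2$. It shows that the two resolvents, compressed to a fixed interval, differ by $O(e^{-R/9})$ on $\Pi$ outside $|z+1|<\frac14$.

The compressed Riesz projection is $O(\alpha^2)$. So the same estimate holds with $G_1^\perp$, and it extends to all of $\Pi$ by the maximum principle. Its geometric mean with the bound $O(1/(1+|z|))$ can be inserted in the integral above and in the corresponding integral for $T$. The contribution of $q$ is $O(\|q\|_\infty)$. This proves (4.7).

Suppose now that $u$ is an eigenfunction of the truncation, with eigenvalue $z=\nu+\varepsilon^2\zeta$ and $\Re\zeta\le\Re\zeta_0+\beta$. Write $u=e\otimes f-G^\perp Wu$ and $u_K=u|_K$. Regarding $f$ as a function of $t$, we have
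$$(1+1_KG^\perp W)u_K=\alpha E\otimes f, \tag{4.8}$$
$$(A_N+q-\zeta)f=h,\qquad h=-\frac{\alpha}{\varepsilon^2\int e^2}\int EWu_K\,dx_1. \tag{4.9}$$
The function $h$ is supported in a fixed interval. We show that $u=0$.

**Step 5: the case $\zeta\notin B_1$.** By (4.4) and (4.7), the operator on the left of (4.8) has a uniformly bounded inverse. Hence $\|h\|\le Ce^{-\gamma N}\|f\|_{L^2(-X,X)}$. Lemma 4.2(i) and (4.6) now give
$$\|f\|_{L^2(-X,X)}\le Ce^{(\gamma_1-\gamma)N+CX}\|f\|_{L^2(-X,X)}.$$
The coefficient tends to zero by the choice of $\theta$. So $f$ vanishes on $(-X,X)$, and then $u_K$, $f$ and $u$ all vanish.

**Step 6: the case $\zeta\in B_1$.** Let $\phi_\pm^q$ be the Dirichlet solutions for $v_N+q$, normalized at $0$. They differ from $\phi_\pm$ by $O(e^{-\gamma N+CX})$ on $[-X,X]$. Green's identity gives
$$[\phi_+^q,\phi_-^q]=[\phi_+,\phi_-]+\int q\phi_+\phi_+^q=[\phi_+,\phi_-]+\int q\phi_+^2+O(e^{-3\gamma N/2}). \tag{4.10}$$

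Solve (4.9) by variation of constants from the left. Then $f$ is $c\phi_-^q$ plus a Volterra integral of $h$, and the condition at the right endpoint is $c[\phi_+^q,\phi_-^q]=\int\phi_+^qh\,dt$. Consequently
$$\mathcal M u_K=\alpha c\,E\phi_-^q,\qquad c[\phi_+^q,\phi_-^q]+\frac{\alpha}{\varepsilon\int e^2}\langle WE\phi_+^q,u_K\rangle=0. \tag{4.11}$$
Here $\mathcal M(\zeta)=1+1_KG^\perp W+O(\alpha^2)$ is holomorphic and of the form identity plus compact.

By (4.7), $\mathcal M=\mathcal M_0+O(e^{-\gamma N/40})$. Lemma 2.3 and (4.4) show that $\mathcal M^{-1}$ has just one singularity in $B_1$. It is a simple pole with residue of rank one, at a point $\zeta_1=\zeta_0+O(e^{-\gamma N/40})$. Thus
$$F(\zeta)=(\zeta-\zeta_1)\left([\phi_+^q,\phi_-^q]+\frac{\alpha^2}{\varepsilon\int e^2}\big\langle WE\phi_+^q,\mathcal M^{-1}E\phi_-^q\big\rangle\right)$$
is holomorphic on $B_1$.

A nonzero solution $(u_K,c)$ of (4.11) forces $F(\zeta)=0$. This is immediate if $\zeta\ne\zeta_1$. At $\zeta_1$, either $c\ne0$ and $E\phi_-^q$ lies in the range of $\mathcal M$, or $c=0$ and the functional $\langle WE\phi_+^q,\cdot\rangle$ annihilates its kernel. In either case the expression in brackets has no pole, and $F(\zeta_1)=0$.

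On $\partial B_1$, the second term in brackets is $\alpha^2\tau+O(e^{-(\gamma+\eta)N})$. Combining this with (4.1), (4.6), (4.10) and the definition of $g$, we obtain
$$F=\frac{\zeta-\zeta_1}{\zeta-\zeta_0}D\omega+O(e^{-(\gamma+\eta)N})=D\omega+O(e^{-(\gamma+\eta)N}).$$
The second equality uses $|\omega|\le Ce^{-0.99\gamma N}$ and $\eta\le\gamma/100$.

By the maximum principle, $F-D\omega=O(e^{-(\gamma+\eta)N})$ throughout $B_1$. Since $\beta<\eta$, inequality (4.2) shows that $F$ has no zero with $\Re\zeta\le\Re\zeta_0+\beta$. Hence $(u_K,c)=0$, and $u=0$.

The truncation therefore has no eigenvalue with $\Re z\le\Re\lambda'+\beta\varepsilon^2$. For large $R$ we have $|\lambda'+1|<\beta_1$, while $\beta\varepsilon^2\ge4\beta_1$. This gives the second requirement and completes the induction.

**Step 7: conclusion.** Choose the radii so far apart that later walls do not meet $R_nQ$. The operator
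$$H=-\Delta+b_\infty(x_1)+W_0+\sum_jU_j$$
has a bounded potential and is of type 1. Its eigenvalue is $\lim\lambda_n$, which lies within $\beta_1$ of $-1$. On $R_nQ$ it coincides with $H^{(n)}$. Hence $M=H+1-2\beta_1$ satisfies (a) and (b).

For $d>2$, add a selfadjoint Schrödinger operator in the remaining variables, with bounded potential. Choose it to have a simple eigenvalue $0$ and all other spectrum in $[1,\infty)$. Replace $Q$ by $Q\times(-a,a)^{d-2}$. The spectra of the two factors add, and the Dirichlet truncations of the new factor are nonnegative, so (a) and (b) persist. $\square$

## 5 Examples

**Example 1.** Let $M$ be the two-dimensional operator just constructed, and let $L=M-W_0$ be the same operator with the well removed. By Lemma 4.5(a), $L$ is stable, whereas $M$ is unstable. Truncation reverses both verdicts. Every $M_n$ is stable, and by Corollary 3.2 the operators $L_n$ have more than $cR_n$ unstable eigenvalues for large $n$.

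All of these eigenvalues are spurious, and none has a partner in $M_n$ within distance $\beta_1$. Thus alternative (a) of Theorem 3.1 really occurs. The pairing of spurious eigenvalues on which the test in [5] rests does not hold unconditionally for partial differential equations.

**Example 2.** Replacing $V(x)$ by $s^2V(sx)$ multiplies all spectra by $s^2$ and the radii by $1/s$. Theorem 4.1 therefore holds with $\|V\|_\infty$ as small as we please. Moreover $e^{-tM_n}$ converges strongly to $e^{-tM}$, so $\sup_{t\ge0}\|e^{-tM_n}\|\to\infty$. In the truncated problems the instability survives as transient growth, which no unstable eigenvalue records.

The cubes in Theorem 4.1 contain the origin but are not centred there, and the sequence of radii is sparse. We have not determined whether a single potential can conceal an eigenvalue from the truncations to $RQ$ for every large real $R$.

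## References

1. P. B. Bailey, W. N. Everitt, J. Weidmann and A. Zettl, Regular approximations of singular Sturm–Liouville problems, *Results Math.* 23 (1993), 3–22.
2. A. Barvinok, *Combinatorics and Complexity of Partition Functions*, Springer, 2016.
3. S. Bögli, M. Marletta and C. Tretter, The essential numerical range for unbounded linear operators, *J. Funct. Anal.* 279 (2020), 108509.
4. S. Bögli, P. Siegl and C. Tretter, Approximations of spectra of Schrödinger operators with complex potentials on $\mathbb R^d$, *Comm. Partial Differential Equations* 42 (2017), 1001–1041.
5. B. M. Brown and M. Marletta, Spectral inclusion and spectral exactness for singular non-selfadjoint Sturm–Liouville problems, *Proc. R. Soc. Lond. A* 457 (2001), 117–139.
6. B. M. Brown and M. Marletta, Spectral inclusion and spectral exactness for PDEs on exterior domains, *IMA J. Numer. Anal.* 24 (2004), 21–43.
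7. M. J. Colbrook and M. Marletta, No spectral invisibility for dissipative barrier truncations in any dimension, arXiv:2607.22120 (2026).
8. E. B. Davies, Semi-classical states for non-self-adjoint Schrödinger operators, *Comm. Math. Phys.* 200 (1999), 35–41.
9. P. Deift, Applications of a commutation formula, *Duke Math. J.* 45 (1978), 267–310.
10. I. Gohberg and E. I. Sigal, An operator generalization of the logarithmic residue theorem and the theorem of Rouché, *Mat. Sb.* 84 (1971), 607–629.
11. A. A. Gonchar, On uniform convergence of diagonal Padé approximants, *Mat. Sb.* 118 (1982), 535–556.
12. M. Marletta and S. Naboko, The finite section method for dissipative operators, *Mathematika* 60 (2014), 415–443.
13. F. W. J. Olver, *Asymptotics and Special Functions*, Academic Press, 1974.
14. J. Pöschel and E. Trubowitz, *Inverse Spectral Theory*, Academic Press, 1987.
15. B. Sandstede and A. Scheel, Absolute and convective instabilities of waves on unbounded and large bounded domains, *Physica D* 145 (2000), 233–277.
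16. B. Simon, *Trace Ideals and Their Applications*, 2nd ed., American Mathematical Society, 2005.
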